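\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\id}{\mathbf{Id}}
\newcommand{\Eta}{\boldsymbol{\eta}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vect}{vec}

\title{A Short Proof of the Reconstruction Theorem for\\ Low-Rank Matrices with Non-Orthogonal Sparse Factors}
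\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Maly's reconstruction theorem for low-rank matrices with non-orthogonal, effectively sparse factors. For an explicit regularization parameter, one comparison with the ground truth controls both the misfit and the sparsity of every global minimizer, so the tuning step of the original argument disappears. As printed, the theorem is false in three of its constants. We prove it with these corrected and show by counterexamples that each of them has to change. The noise constant $1+\sqrt3$ delivered by our proof is the smallest one for which the conclusions of the theorem hold together.
\end{abstract}

\section{Introduction}

This paper concerns the estimation of a matrix $\X_\star\in\R^{n_1\times n_2}$ from data
\begin{align}\label{eq:model}
\y=\A(\X_\star)+\Eta\in\R^m ,
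\end{align}
where $\A$ is a known linear map and $\Eta$ is noise. The matrix is assumed to be a product of two factors that have few columns and are approximately sparse, but need not be orthogonal. The main theorem of Maly \cite[Theorem 2.4]{Maly} says that least squares with an elastic net penalty on both factors recovers such a matrix. Our purpose is to prove this more simply.

\subsection{Related work I}

Adding up the usual convex penalties for sparsity and for low rank does not, in general, let one profit from both structures \cite{Oymak}. Methods that work on the factors can do so, as Lee, Wu, and Bresler \cite{Lee} showed for a class of matrices with few non-zero rows and columns. Fornasier, Maly, and Naumova \cite{FMN} admitted non-orthogonal factors that are only effectively sparse in the sense of \cite{PV}, and they bounded the error of global minimizers of a multi-penalty functional. The signal set and the functional used below were introduced in \cite{Maly}, which streamlines that analysis. We know of no other proof of its main theorem.

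\subsection{Problem setting}\label{sec:setting}

Fix $R,s\in\mathbb N$ and $\Gamma>0$. For a matrix $\W$ of any size, put
\begin{align*}
a(\W)=\frac{\|\W\|_F^2}{R\Gamma},\qquad
b(\W)=\frac{\|\W\|_1}{R\sqrt{s\Gamma}},\qquad
E(\W)=a(\W)+b(\W),
\end{align*}
where $\|\cdot\|_1$ is the entrywise $\ell_1$-norm. In this notation the signal sets of \cite{Maly} are, for $k\in\mathbb N$,
\begin{align}\label{eq:K}
\Gamma K_s^{kR}=\big\{\U\V^\top :\ \U\in\R^{n_1\times kR},\ \V\in\R^{n_2\times kR},\ \ a(\U),b(\U),a(\V),b(\V)\le k\big\}.
\end{align}
Factors with fewer columns are tacitly padded with zeros. If a given pair $(\U,\V)$ obeys the four bounds in \eqref{eq:K}, we say that $\U\V^\top\in\Gamma K_s^{kR}$ \emph{with the sparse decomposition (SD)} $(\U,\V)$. We write $\bar S_s^R$ for the set of matrices of rank at most $R$ with at most $s$ non-zero rows and at most $s$ non-zero columns.

The estimator is the product $\U\V^\top$ of a global minimizer $(\U,\V)\in\R^{n_1\times R}\times\R^{n_2\times R}$ of
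\begin{align*}
\|\y-\A(\U\V^\top)\|_2^2+\alpha_1\|\U\|_F^2+\alpha_2\|\U\|_1+\beta_1\|\V\|_F^2+\beta_2\|\V\|_1 .
\end{align*}
As in \cite{Maly}, the parameters are coupled by $\alpha_1=\sqrt{s/\Gamma}\,\alpha_2=\beta_1=\sqrt{s/\Gamma}\,\beta_2>0$. With $\mu=R\Gamma\alpha_1$ the functional becomes
\begin{align*}
J_\mu(\U,\V)=\|\y-\A(\U\V^\top)\|_2^2+\mu\big(E(\U)+E(\V)\big).
\end{align*}
It is continuous and coercive, so global minimizers exist.

\begin{definition}[{Robust injectivity \cite[Definition 2.3]{Maly}}]
The map $\A$ is robustly injective on a set $K$, with constants $\gamma\in(0,1]$ and $\delta>0$, if $\|\A(\Z)\|_2^2\ge\gamma\|\Z\|_F^2-\delta$ for every $\Z\in K$.
\end{definition}

Let $\A$ be robustly injective on $\Gamma K_s^{5R}$ and let $\X_\star\in\Gamma K_s^R$. Then \cite[Theorem 2.4]{Maly} asserts that, for a suitably small $\mu$, every global minimizer $(\U,\V)$ of $J_\mu$ satisfies
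\begin{align}\label{eq:printed}
\|\X_\star-\U\V^\top\|_F\le\frac{2}{\sqrt\gamma}\|\Eta\|_2+\sqrt\delta ,
\end{align}
and that $\U\V^\top\in\Gamma K_s^{4R}$ with the SD $(\U,\V)$. For $\X_\star\in\bar S_s^R$ it asserts the same with $\Gamma=\|\X_\star\|_F/R$.

\subsection{Contribution}

Taken literally, this statement is false. We prove it with three constants corrected:
\begin{center}
\begin{tabular}{l|c|c|l}
 & printed & here & printed value recovered if\\ \hline
additive term & $\sqrt\delta$ & $\sqrt{\delta/\gamma}$ & $\gamma=1$\\
scale $\Gamma$ for $\X_\star\in\bar S_s^R$ & $\|\X_\star\|_F/R$ & $\|\X_\star\|_*/R$ & $\X_\star$ has rank one\\
noise constant & $2$ & $1+\sqrt3$ & $3\|\Eta\|_2^2\le4\delta$
\end{tabular}
\end{center}
Everything else is kept, including the functional, the coupling of the parameters, the orders $4R$ and $5R$, and the fact that $\A$ and $\Eta$ are otherwise arbitrary. Our contribution has two parts.
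\begin{enumerate}
\item We derive the theorem from one comparison of values of $J_\mu$, for an explicit $\mu$ that depends only on a bound for the noise (Lemma \ref{lem:main} and Theorem \ref{thm:main}). The argument quotes no other result.
\item We show that none of the three printed constants can be restored by any choice of $\mu$, and that $1+\sqrt3$ is optimal for the theorem (Proposition \ref{prop:sharp}). These counterexamples play no role in the proof.
\end{enumerate}

\textbf{Comparison with the proof in \cite{Maly}:} Let $r=\|\y-\A(\U\V^\top)\|_2$ be the misfit of a minimizer. The original proof makes two comparisons. The first, against the singular value decomposition of $\X_\star$, gives $r\le2\|\Eta\|_2$ under four smallness conditions on the parameters \cite[Lemma 2.1]{Maly}. The second, against an SD of $\X_\star$, gives sparsity provided that $r\ge\|\Eta\|_2$ \cite[Lemma 2.2]{Maly}. One must then tune $\mu$ so that all minimizers of a non-convex functional have their misfit in the window $[\|\Eta\|_2,2\|\Eta\|_2]$. This is the hard step. It is not carried out in \cite{Maly}, and it can be impossible: if $\y=\0\ne\Eta$, then $r=0$ for every $\mu$. When the window is granted, the argument gives the noise constant $3$, since $\|\A(\X_\star-\U\V^\top)\|_2$ has to be estimated by $r+\|\Eta\|_2$ and not by $r$.

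We dispense with the first comparison, the lower bound on $r$, and the tuning step. They are replaced by the observation that neither factor of a minimizer carries more than two thirds of the penalty. The total penalty may therefore be as large as $6$, rather than $4$, and this margin absorbs the noise.

\subsection{Related work II}

The ingredients are classical. Taking the parameter proportional to the squared noise level, so that one comparison bounds both residual and penalty, goes back at least to Miller \cite{Miller}. Cheng and Yamamoto \cite{CY} combined this choice with conditional stability estimates, whose role is played here by robust injectivity. That rescaling forces the factors of a minimizer to be balanced is well known for Frobenius penalties, see, e.g., \cite[Section 3]{OPY}, and rescaling is also exploited in \cite{FMN}. The use of an SD of $\X_\star$ as competitor and the concatenation of factors are taken from \cite{Maly}. What we add is that these ideas fit together to give exactly the orders $4R$ and $5R$, with the best noise constant.

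Tuning the misfit into a window is Morozov's discrepancy principle. For non-linear problems the misfit may jump as the parameter varies, and existence results for such a parameter need further hypotheses; see \cite{DLHW} and the references there.

\subsection{Outline and Notation}

Sections \ref{sec:general} and \ref{sec:reconstruction} contain the theorem and its complete proof. Section \ref{sec:sharp} states the counterexamples, which are verified in Section \ref{sec:proofs}. Section \ref{sec:discussion} lists what remains open.

We denote the Frobenius norm by $\|\cdot\|_F$, the nuclear norm by $\|\cdot\|_*$, and vectorization by $\vect$. The matrix $[\W,\W']$ consists of the columns of $\W$ followed by those of $\W'$. Both $a$ and $b$ are additive under this concatenation.

\section{Main Results}

We first bound the misfit and the penalty of minimizers for an arbitrary map $\A$. Robust injectivity then turns these bounds into an error estimate.

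\subsection{General Properties of Minimizers}\label{sec:general}

\begin{lemma}[Misfit and regularity]\label{lem:main}
Let $\X_\star\in\Gamma K_s^R$, let $\y$ be given by \eqref{eq:model}, and let $\sigma>0$ satisfy $\|\Eta\|_2\le\sigma$. For $\mu=\sigma^2/2$, every global minimizer $(\U,\V)$ of $J_\mu$ obeys
\begin{align*}
\|\y-\A(\U\V^\top)\|_2\le\sqrt3\,\sigma
\qquad\text{and}\qquad
\max\{E(\U),E(\V)\}\le\frac23\Big(4+\frac{\|\Eta\|_2^2}{\mu}\Big)\le4 .
\end{align*}
\end{lemma}

\begin{proof}
Let $(\U_\star,\V_\star)$ be an SD of $\X_\star$ as in \eqref{eq:K} with $k=1$. Then
\begin{align}\label{eq:compare}
\|\y-\A(\U\V^\top)\|_2^2+\mu\big(E(\U)+E(\V)\big)\le J_\mu(\U_\star,\V_\star)\le\|\Eta\|_2^2+4\mu\le3\sigma^2 .
\end{align}
This bounds the misfit and gives $E(\U)+E(\V)\le4+\|\Eta\|_2^2/\mu\le6$. All pairs $(t\U,\V/t)$ with $t>0$ have the same product, so $t\mapsto E(t\U)+E(\V/t)$ is minimal at $t=1$. Its derivative vanishes there, that is,
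\begin{align}\label{eq:balance}
2a(\U)+b(\U)=2a(\V)+b(\V).
\end{align}
Hence each of $E(\U)$ and $E(\V)$ is at most twice the other, and thus at most two thirds of their sum.
\end{proof}

\subsection{Reconstruction Properties of Minimizers}\label{sec:reconstruction}

\begin{theorem}[Reconstruction]\label{thm:main}
Let $\A$ be robustly injective on $\Gamma K_s^{5R}$ with constants $\gamma\in(0,1]$ and $\delta>0$. Let $\X_\star\in\Gamma K_s^R$ and $\y=\A(\X_\star)+\Eta$. Choose $\mu=\sigma^2/2$, where $\sigma>0$ and $\sigma\ge\|\Eta\|_2$. Then, for every global minimizer $(\U,\V)$ of $J_\mu$, we have $\U\V^\top\in\Gamma K_s^{4R}$ with the SD $(\U,\V)$, and
\begin{align}\label{eq:squared}
\gamma\|\X_\star-\U\V^\top\|_F^2\le(1+\sqrt3)^2\sigma^2+\delta .
\end{align}
If we take $\sigma=\|\Eta\|_2$ for $\Eta\ne\0$, and any $\sigma\in(0,\sqrt\delta/3]$ for $\Eta=\0$, then
\begin{align}\label{eq:error}
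\|\X_\star-\U\V^\top\|_F\le\frac{1+\sqrt3}{\sqrt\gamma}\|\Eta\|_2+\sqrt{\frac\delta\gamma},
\end{align}
and $1+\sqrt3$ can be replaced by $2$ in \eqref{eq:error} whenever $3\|\Eta\|_2^2\le4\delta$.

All of this applies to any non-zero $\X_\star\in\bar S_s^R$ with $\Gamma=\|\X_\star\|_*/R$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:main}, $a$ and $b$ are at most $4$ on $\U$ and on $\V$, which is the first claim. They are therefore at most $5$ on both factors of
\begin{align*}
\Z:=\X_\star-\U\V^\top=[\U_\star,-\U]\,[\V_\star,\V]^\top .
\end{align*}
Thus $\Z\in\Gamma K_s^{5R}$, and
\begin{align*}
\gamma\|\Z\|_F^2-\delta\le\|\A(\Z)\|_2^2\le\big(\|\Eta\|_2+\|\y-\A(\U\V^\top)\|_2\big)^2\le(1+\sqrt3)^2\sigma^2 .
\end{align*}
This is \eqref{eq:squared}, and for $\sigma=\|\Eta\|_2$ it implies \eqref{eq:error}. If $3\sigma^2\le4\delta$, the right-hand side of \eqref{eq:squared} is at most $(2\sigma+\sqrt\delta)^2$, which gives the constant $2$.

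If $\Eta=\0$, the lemma yields $E(\U),E(\V)\le3$, so $a$ and $b$ are at most $4$ on both factors of $\Z$. Multiplying these factors by $\sqrt{5/4}$ shows $\frac54\Z\in\Gamma K_s^{5R}$. Hence $\gamma\|\Z\|_F^2\le3\sigma^2+\frac{16}{25}\delta\le\delta$ for $\sigma\le\sqrt\delta/3$, which is \eqref{eq:error}.

Finally, let $\X_\star\in\bar S_s^R$ have the compact singular value decomposition $\mathbf P\boldsymbol\Sigma\mathbf Q^\top$. Each of the factors $\mathbf P\boldsymbol\Sigma^{1/2}$ and $\mathbf Q\boldsymbol\Sigma^{1/2}$ has squared Frobenius norm $\|\X_\star\|_*=R\Gamma$ and at most $Rs$ non-zero entries. On both, $a=1$ and, by Cauchy--Schwarz, $b\le1$. So $\X_\star\in\Gamma K_s^R$.
\end{proof}

\begin{remark}\label{rem:stationary}
Global minimality enters the proof of the sparsity claim and of \eqref{eq:squared} only through $J_\mu(\U,\V)\le3\sigma^2$ and \eqref{eq:balance}. The latter holds at every stationary point: pairing the two first-order conditions with $\U$ and with $\V$ shows that both sides of \eqref{eq:balance} equal $\frac2\mu\langle\y-\A(\U\V^\top),\A(\U\V^\top)\rangle$. These two conclusions thus hold at every stationary point with $J_\mu\le3\sigma^2$, a condition that can be tested on the output of an algorithm.
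\end{remark}

\subsection{Necessity of the Corrections}\label{sec:sharp}

The differences between Theorem \ref{thm:main} and the printed statement are caused neither by our proof nor by our choice of $\mu$. An \emph{instance} consists of dimensions and of $R,s,\Gamma,\gamma,\delta,\A,\X_\star,\Eta$ such that $\A$ is robustly injective on $\Gamma K_s^{5R}$ with constants $\gamma$ and $\delta$.

\begin{proposition}[Counterexamples]\label{prop:sharp}
For each item below there is an instance in which the assertion holds for all $\mu>0$ and all global minimizers $(\U,\V)$ of $J_\mu$. We write $\X=\U\V^\top$.
\begin{enumerate}[(i)]
\item For any prescribed $\gamma\in(0,1]$: $\X_\star\in\Gamma K_s^R$, $\Eta=\0$, and $\|\X_\star-\X\|_F=\frac15\sqrt{\delta/\gamma}$. This violates \eqref{eq:printed} if $\gamma<1/25$.
\item For any prescribed $R$: $\X_\star\in\bar S_s^R$, $\Gamma=\|\X_\star\|_F/R$, $\gamma=1$, $\Eta=\0$, and $\|\X_\star-\X\|_F=\frac15\sqrt{R\delta}$. This violates \eqref{eq:printed} if $R>25$.
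\item $\X_\star\in\Gamma K_s^R$, $\gamma=1$, and $\|\X_\star-\X\|_F>2\|\Eta\|_2+\sqrt\delta$.
\item For any prescribed $C<1+\sqrt3$ and $C'>0$: $\X_\star\in\Gamma K_s^R$, $\gamma=1$, and if $\X\in\Gamma K_s^{4R}$ with the SD $(\U,\V)$, then $\|\X_\star-\X\|_F>C\|\Eta\|_2+C'\sqrt\delta$.
\end{enumerate}
\end{proposition}

By (iii), the constant $2$ fails even if the sparsity claim is dropped. By (iv), no constant below $1+\sqrt3$ is compatible with the sparsity claim, even if the additive term is enlarged by a constant factor.

\section{Proofs}\label{sec:proofs}

Only Proposition \ref{prop:sharp} remains to be shown.

\subsection{Proof of Proposition \ref{prop:sharp} (i) and (ii)}

Let $n_1=n_2=s=R$, $\X_\star=\id_R$, $\Eta=\0$, and $\A(\Z)=\vect\big(\Z-\frac{\tr\Z}{R}\id_R\big)$. Then $\X_\star\in K_s^R\cap\bar S_s^R$. For $\Z\in\Gamma K_s^{5R}$, Cauchy--Schwarz applied to the factors gives $|\tr\Z|\le5R\Gamma$. Hence, for all $\gamma\in(0,1]$,
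\begin{align*}
\|\A(\Z)\|_2^2\ge\gamma\|\A(\Z)\|_2^2=\gamma\Big(\|\Z\|_F^2-\frac{(\tr\Z)^2}{R}\Big)\ge\gamma\|\Z\|_F^2-\delta,
\qquad \delta:=25\gamma R\Gamma^2 .
\end{align*}
Since $\y=\0$, the only minimizer is $(\0,\0)$. Its error is $\sqrt R=\frac1{5\Gamma}\sqrt{\delta/\gamma}$. Taking $\Gamma=1$ gives (i). Taking $\gamma=1$ and $\Gamma=R^{-1/2}=\|\X_\star\|_F/R$ gives (ii). \qed

\subsection{Proof of Proposition \ref{prop:sharp} (iii) and (iv)}

We construct measurements that leave only three candidates: the ground truth, an expensive matrix that fits the data exactly, and a cheap matrix close to zero. For every $\mu$, one of the last two beats the ground truth.

\paragraph{The matrices.}
Let $s=\Gamma=\gamma=1$, and call $E(\U)+E(\V)$ the \emph{cost} of a pair $(\U,\V)$. For a large integer $q$, put $R=q^3$ and $L=q^2$. The symbol $o(1)$ refers to $q\to\infty$. Fix $\theta>0$, and let $\bu\in\R^{N_1}$ and $\bv\in\R^{N_2}$ be vectors depending on $q$, each with equal positive entries, such that
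\begin{align}\label{eq:theta}
E(\bu)+E(\bv)\to p_\infty\in(4,\infty)
\qquad\text{and}\qquad
\theta^2\Big(1-\frac4{p_\infty}\Big)<1 .
\end{align}
They are specified at the end. With $\kappa=1-(1+\theta)/q\in(0,1)$, define
\begin{align*}
\X_\star&=\diag\big((1+\theta)L,\ \kappa\,\id_{R-1},\ \0,\ \0,\ 0\big),\\
\X_1&=\diag\big(\theta L,\ \0,\ \bu\bv^\top,\ R^{-1}\id_{R-2},\ 0\big),\\
\X_0&=\diag\big(0,\ \0,\ \0,\ \0,\ 1\big).
\end{align*}
The three matrices have the same block sizes, the third block being $N_1\times N_2$.

Split every non-zero entry $x$ outside the third block as $\sqrt x\cdot\sqrt x$. This gives factorizations with at most $R$ columns of $\X_0$, at cost $p_0=4/R$, and of $\X_1$, at cost $p_1=p_\infty+o(1)$. It also shows $\X_\star\in K_1^R$, because the $R$ non-zero entries of $\X_\star$ sum to at most $R$. On the other hand,
\begin{align}\label{eq:cost}
\text{every factorization of $\X_\star$ costs at least $4\kappa$.}
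\end{align}
Indeed, for $i\le R$ the $i$-th rows of the two factors have inner product at least $\kappa$, so the product of their Euclidean norms is at least $\kappa$. These two rows thus contribute at least $(2\kappa+2\sqrt\kappa)/R\ge4\kappa/R$ to the cost.

Let $H$ be the affine hull of $\X_\star,\X_1,\X_0$. A combination $x_\star\X_\star+x_1\X_1+x_0\X_0$ has rank at least $2R-2>R$ if $x_\star x_1\ne0$. It has rank $R+1$ if $x_0\neq0$ and exactly one of $x_\star,x_1$ is non-zero. Therefore
\begin{align}\label{eq:three}
\text{$\X_\star$, $\X_1$, and $\X_0$ are the only matrices of rank at most $R$ in $H$.}
\end{align}

\paragraph{The measurements.}
Let $\W$ have entries $(N_1N_2)^{-1/2}$ in the third block and zeros elsewhere, so that $\|\W\|_F=1$, and put $\B(\Z)=\Z-\langle\Z,\W\rangle_F\W$. Let $\Pi$ be the orthogonal projection whose kernel is the linear space $H-\X_1$. For $M\in\mathbb N$, set
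\begin{align*}
\A(\Z)=\big(\vect\B(\Z),\ M\vect\Pi(\Z)\big),\qquad
\y=\A(\X_1),\qquad
\Eta=\A(\X_1-\X_\star).
\end{align*}
Since $\|\U\V^\top\|_1\le\|\U\|_1\|\V\|_1$, every $\Z\in K_1^{5R}$ has $\|\Z\|_1\le25R^2$. As $\|\A(\Z)\|_2^2\ge\|\Z\|_F^2-\langle\Z,\W\rangle_F^2$, the map $\A$ is robustly injective on $K_1^{5R}$ with $\gamma=1$ and
\begin{align}\label{eq:delta}
\sqrt\delta=\frac{25R^2}{\sqrt{N_1N_2}} .
\end{align}
On differences of our three matrices, $\Pi$ vanishes and $\B$ erases the third block. The noise level and the misfit $r_0$ of $\X_0$ are thus independent of $M$. Because $R=o(L^2)$, they satisfy
\begin{align}\label{eq:sizes}
\|\Eta\|_2=\|\B(\X_1-\X_\star)\|_F=(1+o(1))L,\qquad
r_0=\|\B(\X_1-\X_0)\|_F=(\theta+o(1))L .
\end{align}

\begin{lemma}\label{lem:jump}
For every sufficiently large $q$ there is an $M$ such that, for all $\mu>0$, every global minimizer $(\U,\V)$ of $J_\mu$ has cost at most $p_1$, and $\X=\U\V^\top$ satisfies $\|\X\|_1\le4$ or $\|\X-\X_1\|_1\le4$.
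\end{lemma}

\begin{proof}
By \eqref{eq:theta} and \eqref{eq:sizes}, all large $q$ satisfy $p_1>p_0$ and
\begin{align}\label{eq:above}
\|\Eta\|_2^2\,(p_1-p_0)>r_0^2\,(p_1-4\kappa).
\end{align}
Fix such a $q$, and consider a minimizer with misfit $r$ and cost $p$. Comparing it with the factorizations of $\X_1$ and $\X_0$ gives
\begin{align*}
r^2\le\mu(p_1-p)\qquad\text{and}\qquad r^2+\mu(p-p_0)\le r_0^2 .
\end{align*}
In particular $p\le p_1$. If $\|\X\|_1>4$, then $Rp\ge\|\U\|_1+\|\V\|_1\ge2\|\X\|_1^{1/2}>4$, so $p>p_0$ and $r\le r_0$. In that case we multiply the two inequalities by $p-p_0$ and $p_1-p$, respectively, and add them to get
\begin{align}\label{eq:below}
r^2\,(p_1-p_0)\le r_0^2\,(p_1-p).
\end{align}

Suppose that for every $M$ some $\mu$ admits a minimizer with $\|\X\|_1>4$ and $\|\X-\X_1\|_1>4$. Since $p\le p_1$, the factors of these minimizers converge along a subsequence $M\to\infty$. The limit of their products has rank at most $R$. It lies in $H$, because $M\|\Pi(\X-\X_1)\|_F\le r\le r_0$. It is neither $\X_0$ nor $\X_1$, so by \eqref{eq:three} it is $\X_\star$. Along the subsequence we thus have $r\ge\|\B(\X_1-\X)\|_F\to\|\Eta\|_2$, and $\lim p\ge4\kappa$ by \eqref{eq:cost}. Passing to the limit in \eqref{eq:below} contradicts \eqref{eq:above}.
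\end{proof}

From now on $M$ is chosen as in Lemma \ref{lem:jump}. In the first alternative of the lemma, the top left entry alone shows that
\begin{align}\label{eq:first}
\|\X_\star-\X\|_F\ge(1+\theta)L-4 .
\end{align}

\begin{proof}[Proof of Proposition \ref{prop:sharp} (iii)]
Take $\theta=1+\frac1{300}$, $N_1=N_2=30000\,q^4$, and $\|\bu\|_1=\|\bv\|_1=300R$. Then $\|\bu\|_2^2=\|\bv\|_2^2=3L$ and $p_\infty=600$. Condition \eqref{eq:theta} holds because $(1+x)^2(1-2x)<1$ for $x=\frac1{300}$. By \eqref{eq:delta} and \eqref{eq:sizes},
\begin{align*}
2\|\Eta\|_2+\sqrt\delta=\Big(2+\frac1{1200}+o(1)\Big)L .
\end{align*}
In the first alternative of Lemma \ref{lem:jump}, the error is at least $(2+\frac1{300})L-4$ by \eqref{eq:first}. In the second, it is at least $\|\bu\bv^\top\|_F-4=3L-4$. For large $q$ both exceed $2\|\Eta\|_2+\sqrt\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp} (iv)]
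Choose $\theta\in(0,\sqrt3)$ with $1+\theta>C$, and then $h>2$ so close to $2$ that $\theta^2(1-\frac4{3h})<1$. Take $N_1=R^4$ and $\|\bu\|_1=2hR$, as well as $N_2=1$ and $\bv=\sqrt{hR}$. Then $p_\infty=3h$, so \eqref{eq:theta} holds, and $\sqrt\delta=25$. In the first alternative of Lemma \ref{lem:jump}, \eqref{eq:sizes} and \eqref{eq:first} show that the error exceeds $C\|\Eta\|_2+C'\sqrt\delta$ for large $q$.

It remains to exclude the second alternative when $b(\U)\le4$. The column of $\X_1$ through the third block has $\ell_1$-norm $2(hR)^{3/2}$. Every column of $\U\V^\top$ has $\ell_1$-norm at most $\|\U\|_1\|\V\|_F=R^{3/2}\,b(\U)\sqrt{a(\V)}$. Hence $\|\X-\X_1\|_1\le4$ and $b(\U)+a(\V)\le p_1=3h+o(1)$ would imply
\begin{align*}
4h^3-o(1)\le b(\U)^2a(\V)\le f\big(b(\U)\big)+o(1),\qquad\text{where } f(t)=t^2(3h-t).
\end{align*}
But $f$ is strictly increasing on $[0,2h]$, so $f(b(\U))\le f(4)<f(2h)=4h^3$. For large $q$ this is a contradiction.
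\end{proof}

\section{Discussion and Open Questions}\label{sec:discussion}

The reconstruction theorem of \cite{Maly} rests on the comparison \eqref{eq:compare}, the identity \eqref{eq:balance}, and one application of robust injectivity. Nothing has to be known about how minimizers depend on the regularization parameter. Three questions remain.

First, one may ask for the best noise constant in \eqref{eq:error} when the sparsity claim is dropped and $\mu$ is chosen freely. The proof of Proposition \ref{prop:sharp} (iii) and Theorem \ref{thm:main} place it between $2+\frac1{400}$ and $1+\sqrt3$.

Second, the number of subgaussian measurements required in \cite[Corollary 2.8]{Maly} is quadratic in $\Gamma$. For $\X_\star\in\bar S_s^R$, the corrected scale therefore multiplies the bound in \cite[Remark 2.10]{Maly} by $\|\X_\star\|_*^2/\|\X_\star\|_F^2\le R$. Our counterexample uses a special operator, and we do not know whether this factor is needed for random measurements.

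Finally, by Remark \ref{rem:stationary} an algorithm need not find a global minimizer, only a stationary point with $J_\mu\le3\sigma^2$. It would be useful to identify initializations for which alternating minimization provably reaches this level.

\begin{thebibliography}{9}

\bibitem{CY}
J.~Cheng and M.~Yamamoto, ``One new strategy for a priori choice of regularizing parameters in Tikhonov's regularization,'' \emph{Inverse Problems}, vol.~16, no.~4, pp.~L31--L38, 2000.

\bibitem{DLHW}
L.~Ding, L.~Li, W.~Han, and W.~Wang, ``On existence of a variational regularization parameter under Morozov's discrepancy principle,'' arXiv:2506.11397, 2025.

\bibitem{FMN}
M.~Fornasier, J.~Maly, and V.~Naumova, ``Robust recovery of low-rank matrices with non-orthogonal sparse decomposition from incomplete measurements,'' \emph{Applied Mathematics and Computation}, vol.~392, 2021.

\bibitem{Lee}
K.~Lee, Y.~Wu, and Y.~Bresler, ``Near-optimal compressed sensing of a class of sparse low-rank matrices via sparse power factorization,'' \emph{IEEE Transactions on Information Theory}, vol.~64, no.~3, pp.~1666--1698, 2018.

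\bibitem{Maly}
J.~Maly, ``Robust sensing of low-rank matrices with non-orthogonal sparse decomposition,'' arXiv:2103.05523, 2021. Statements and numbering refer to the revised arXiv text.

\bibitem{Miller}
K.~Miller, ``Least squares methods for ill-posed problems with a prescribed bound,'' \emph{SIAM Journal on Mathematical Analysis}, vol.~1, no.~1, pp.~52--74, 1970.

\bibitem{OPY}
W.~Ouyang, T.~K. Pong, and M.-C. Yue, ``Burer--Monteiro factorizability of nuclear norm regularized optimization,'' arXiv:2505.00349, 2025.

\bibitem{Oymak}
S.~Oymak, A.~Jalali, M.~Fazel, Y.~C. Eldar, and B.~Hassibi, ``Simultaneously structured models with application to sparse and low-rank matrices,'' \emph{IEEE Transactions on Information Theory}, vol.~61, no.~5, pp.~2886--2908, 2015.

\bibitem{PV}
Y.~Plan and R.~Vershynin, ``One-bit compressed sensing by linear programming,'' \emph{Communications on Pure and Applied Mathematics}, vol.~66, no.~8, pp.~1275--1297, 2013.

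\end{thebibliography}

\end{document}
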